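\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Fl}{\mathrm{Flag}}
\newcommand{\ha}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\om}{\omega}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
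\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The spectrum of mixed cocycles]{The Lyapunov Spectrum of Mixed Random-Quasiperiodic Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which Lyapunov spectra a mixed random-quasiperiodic cocycle with a given algebraic hull can have, without any irreducibility assumption. This gives a necessary and sufficient condition for the positivity of the maximal exponent, and a criterion for the simplicity of the spectrum. The result holds over every stationary ergodic Markov chain. From it we derive a non-stationary Gol'dsheid--Margulis theorem under an optimal hypothesis on the noise, which applies to Schr\"odinger operators on strips with arbitrary bounded background potentials.
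\end{abstract}

\maketitle

\section{Introduction and main statements}\label{intro}

Cai, Duarte and Klein~\cite{CDK1,CDK2} studied mixed random-quasiperiodic cocycles, whose iterates are compositions of independently chosen quasiperiodic cocycles. The main theorem of~\cite{CDK2} says that the maximal Lyapunov exponent is positive when the driving measure is compactly supported, ergodic, non-compact and strongly irreducible. Liu, Chen and Zheng~\cite{LCZ1} extended it to laws that vary along an ergodic environment. See~\cite{CDK3,LCZ2} for further recent work on these models.

This criterion is not necessary for positivity, and it does not separate the other exponents. Our first goal is to replace it by a complete description of the possible spectra. Our second goal is to decide which kinds of noise separate all the exponents of an arbitrary, non-stationary, bounded sequence of matrices.

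For i.i.d.\ matrices, positivity is due to Furstenberg~\cite{Fur} and simplicity to Guivarc'h--Raugi~\cite{GR} and Gol'dsheid--Margulis~\cite{GM}. Ledrappier~\cite{Led} proved a positivity criterion for stationary sequences, which is our main tool. Simplicity was studied for Markov chains with additional regularity or mixing in~\cite{Bou,Gui}, for the top exponent in a stationary environment in~\cite{Kif}, and for generic mixed cocycles with one diagonal generator in~\cite{BP}.

The closest results to our first theorem are due to Eskin--Matheus and to Bader--Furman. The former~\cite{EM} prove that the Oseledets blocks are block-conformal for strongly irreducible cocycles with simple hull, over symmetric random walks on measure preserving actions of semisimple groups. The latter~\cite{BF1,BF2} prove simplicity for Zariski dense representations of a locally compact group into a semisimple group, assuming asymptotic independence of past and future, and point out that their boundary maps have cocycle versions. Comparing structures that depend only on the past with structures that depend only on the future is central in these works and in ours. We allow any hull and any Markov chain, and we also prove the converse.

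In the non-stationary setting, growth of the norm was proved by Goldsheid~\cite{G22} and by Gorodetski--Kleptsyn~\cite{GK}. Gaps between all singular values were obtained by Bednarski, DeWitt and Quas~\cite{BDQ} for absolutely continuous noise; see also~\cite{Dro} for quantitative results on large matrices. Our noise may be finitely supported.

\medskip

A motivating example is the operator on the strip $\Z\times\{1,\dots,p\}$
\begin{equation}\label{strip}
(\mathbf H\psi)(n,j)=-\sum_{(n',j')\sim(n,j)}\psi(n',j')+\big(V(n,j)+w_n\,\delta_{j,1}\big)\,\psi(n,j),
\end{equation}
where the sum is over nearest neighbors in the strip, $V$ is a bounded potential and the $w_n$ are i.i.d. For $p=1$ and quasiperiodic $V$ this is the first model of~\cite{CDK2}. For $p>1$ the relevant quantity is the $p$-th exponent of the transfer matrices, which no criterion for the maximal exponent controls.

\subsection*{The model}
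Let $m\ge2$. The set $\Gscr=\T^d\times C^0(\T^d,\SL_m(\R))$ of quasiperiodic cocycles is a group under $(\alpha,A)(\beta,B)=(\alpha+\beta,A(\cdot+\beta)B)$. Given $\nu\in\Prob(\Gscr)$, write the points of $\Gscr^\Z$ as $\om=(\alpha_n,A_n)_{n\in\Z}$, let $\sigma$ be the shift, and put
$$f(\om,\theta)=(\sigma\om,\theta+\alpha_0),\qquad \Ascr^n(\om,\theta)=A_{n-1}(\theta+\alpha_0+\dots+\alpha_{n-2})\cdots A_0(\theta).$$
We call $\nu$ \emph{ergodic} if $f$ is ergodic for $\nu^\Z\times d\theta$, and \emph{integrable} if $\int\log\sup_\theta\norm{A(\theta)}\,d\nu<\infty$. In this case the Lyapunov exponents $L_1\ge\dots\ge L_m$ are the almost sure limits of $\frac1n\log s_k(\Ascr^n)$, where $s_1\ge\dots\ge s_m$ denote singular values.

A measurable family of subspaces $\Lscr_\theta\subset\R^m$ is an \emph{invariant subbundle} if $A(\theta)\Lscr_\theta=\Lscr_{\theta+\alpha}$ for $\nu\times d\theta$-a.e.\ $((\alpha,A),\theta)$. The measure $\nu$ is \emph{irreducible} if it has only the two trivial ones. The \emph{monodromy group} $G_\theta$ consists of the matrices $B(\theta)$ such that $(0,B)$ lies in the group generated by $\supp\,\nu$.

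\subsection*{The algebraic hull}
An algebraic subgroup of $\SL_m(\R)$ is one defined by polynomial equations. Following Zimmer~\cite{Zim}, the \emph{algebraic hull} of $\nu$ is a minimal algebraic subgroup $H$ for which some measurable $M\colon\T^d\to\SL_m(\R)$ satisfies
\begin{equation}\label{hull}
M(\theta+\alpha)^{-1}A(\theta)M(\theta)\in H\qquad \nu\times d\theta\text{-a.e.}
\end{equation}
For ergodic $\nu$ it exists and is unique up to conjugation. We write $\ha$ for its Lie algebra and $H^+$ for its identity component. Components always refer to the usual topology. Recall that $H$ is amenable exactly when $\ha$ contains no copy of $\sll_2(\R)$. A matrix is \emph{split} if it is diagonalizable over $\R$.

\begin{definition}
An element $D\in\ha$ is \emph{$H$-regular} if it is split and its centralizer $Z_H(D)$ is amenable and meets every component of $H$. The group $H$ is \emph{principal} if $\ha$ contains a copy of $\sll_2(\R)$ acting irreducibly on $\R^m$.
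\end{definition}

If $H$ is connected and semisimple, $H$-regular means conjugate to a point of an open Weyl chamber. The groups $\SL_m(\R)$, $\Sp_{2p}(\R)$ and $\mathrm{SO}(p+1,p)$ are principal.

\subsection*{The main statements}

\begin{theorem}\label{thmA}
Let $H\subset\SL_m(\R)$ be an algebraic subgroup.
\begin{enumerate}
\item If $\nu$ is ergodic and integrable with algebraic hull $H$, then its Lyapunov exponents are the eigenvalues of an $H$-regular element $D$. Moreover, $Z_H(D)$ is the algebraic hull of the cocycle over $f$, that is, when the conjugacy may depend on $(\om,\theta)$.
\item Conversely, for every $H$-regular $D$ there is an ergodic, compactly supported $\nu$ with algebraic hull $H$ whose Lyapunov exponents are the eigenvalues of $D$.
\end{enumerate}
\end{theorem}

Item (1) holds over every stationary ergodic Markov chain (Theorem~\ref{markov}). This includes the moving laws of~\cite{LCZ1} and random walks with a stationary measure that is not invariant.

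\begin{corollary}\label{corB}
Let $\nu$ be ergodic and integrable, with algebraic hull $H$.
\begin{enumerate}
\item $L_1=0$ if and only if $H$ is amenable and every invariant subbundle $\Lscr$ satisfies $\iint\log\big|\det A(\theta)|_{\Lscr_\theta}\big|\,d\theta\,d\nu=0$.
\item If $\nu$ is irreducible, then $L_1>0$ if and only if $H$ is not amenable.
\item If $H$ is principal, then $L_1>L_2>\dots>L_m$. This is the case if $G_\theta$ is Zariski dense in $\SL_m(\R)$ for a single phase $\theta$.
\end{enumerate}
\end{corollary}

The hull of a non-compact, strongly irreducible measure is a non-compact, strongly irreducible group. Such a group preserves no probability on projective space~\cite{Fur}, so it is not amenable. Thus item (2) contains~\cite[Theorem 1.1]{CDK2}. The fact that a non-amenable hull forces $L_1>0$ can also be deduced directly from~\cite{Led,Zim}.

When the hull is principal, the gaps are present at every phase.

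\begin{theorem}\label{thmC}
Let $\nu$ be ergodic and compactly supported, with principal hull. For every $\delta>0$ there are $C,c>0$ such that for all $\theta$, $n$ and $k$,
$$\nu^\Z\Big\{\om\colon\Big|\frac1n\log s_k(\Ascr^n(\om,\theta))-L_k\Big|>\delta\Big\}\le Ce^{-cn}.$$
\end{theorem}

The generality of the Markov version allows us to drop stationarity. For a compactly supported probability $\mu$ on $\SL_m(\R)$, let $H_\mu$ be the Zariski closure of the group generated by $\{g^{-1}g'\colon g,g'\in\supp\,\mu\}$. It does not change when $\mu$ is translated on the left.

\begin{theorem}\label{thmD}
\begin{enumerate}
\item Let $\Cscr$ be a weak-$\ast$ compact set of probabilities on a compact subset of $\SL_m(\R)$, with $H_\mu$ principal for every $\mu\in\Cscr$. There are $C,c>0$ such that for all independent matrices $g_1,g_2,\dots$ with laws in $\Cscr$ and all $n$,
\begin{equation}\label{gaps}
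\Pp\Big[\min_{1\le k<m}\frac{s_k}{s_{k+1}}(g_n\cdots g_1)\ge e^{cn}\Big]\ge1-Ce^{-cn}.
\end{equation}
\item Let the $g_n$ be i.i.d.\ with compactly supported law $\mu$, and suppose that $H_\mu$ is not principal. There are a bounded deterministic sequence $a_n\in\SL_m(\R)$ and an index $k$ such that almost surely
$$\frac1n\log\frac{s_k}{s_{k+1}}(a_ng_n\cdots a_1g_1)\to0 .$$
\end{enumerate}
\end{theorem}

So a noise $\mu$ opens all the gaps of every bounded background $(a_n)$ if and only if $H_\mu$ is principal.

\begin{proposition}\label{propE}
Let the $w_n$ in~\eqref{strip} have a compactly supported law $\rho$ that is not a point mass, and let $\Lambda>0$. There are $C,c>0$, depending only on $p,\rho,\Lambda$, such that~\eqref{gaps} holds for the transfer matrices of $\mathbf H\psi=E\psi$ whenever $|E|\le\Lambda$ and $\sup|V|\le\Lambda$.
\end{proposition}

In particular, for quasiperiodic $V$ all $2p$ exponents are distinct and nonzero at every energy, even for Bernoulli noise on one boundary row. By conditioning, the same holds if the frequencies, or the other rows, are also random and independent of $(w_n)$, as long as the potential is bounded and ergodic. For i.i.d.\ potentials, simplicity on the strip is due to~\cite{GM,G95}.

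\begin{remark}
Our constants come from compactness and are not effective. We do not recover the rate $\varepsilon^2$ obtained in~\cite{BDQ} for absolutely continuous noise of size $\varepsilon$.
\end{remark}

\section{Markov cocycles}\label{generalities}

A \emph{Markov cocycle} consists of standard Borel spaces $Y$ and $\Sigma$, a measurable family $P_y\in\Prob(\Sigma)$, and measurable maps
$$\tau\colon Y\times\Sigma\to Y,\qquad A\colon Y\times\Sigma\to\SL_m(\R).$$
At the state $y$ we draw a symbol $e$ with law $P_y$, multiply by $A(y,e)$ and move to $\tau(y,e)$. If $\SL_m(\R)$ acts on a space $X$, then $(y,x)\mapsto(\tau(y,e),A(y,e)x)$ defines a chain on $Y\times X$.

A stationary probability $\pi$ on $Y$ determines a stationary process $\om=(y_n,e_n)_{n\in\Z}$, with path space $(\Omega,\Pp)$ and shift $T$. We write $A(\om)=A(y_0,e_0)$, and $A^n(\om)$, $n\in\Z$, for the iterates. The shift is ergodic exactly when $\pi$ is an extremal stationary measure, and then we call $\pi$ ergodic. The $\sigma$-algebras
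$$\FF_-=\sigma(y_n,e_n\colon n<0),\qquad\FF_+=\sigma(y_n,e_n\colon n\ge0)$$
both make $y_0$ measurable, and they are conditionally independent given $y_0$.

In this section and the next, $\pi$ is ergodic and $\EE\log\norm{A}<\infty$. The algebraic hull is a minimal algebraic subgroup $H$ such that, for some measurable $M\colon Y\to\SL_m(\R)$,
$$B(\om):=M(y_1)^{-1}A(\om)M(y_0)\in H\quad\text{a.s.}$$
We fix $H$ and $M$. Mixed cocycles are the case $Y=\T^d$, $\Sigma=\Gscr$, $P_\theta=\nu$, and then $(\Omega,T)$ is isomorphic to $(\Gscr^\Z\times\T^d,f)$.

\medskip

Besides the structure theory of real reductive groups, we use the following results.

\begin{itemize}
\item[(T1)] (Chevalley.) Every algebraic subgroup of $\SL_m(\R)$ is the stabilizer of a line in some finite dimensional rational representation.
\item[(T2)] (\cite[Sections 2.1 and 3.1]{Zim}.) Algebraic actions of $H$ on real varieties have locally closed orbits. Hence if $z$ is a measurable function of $\om$ (or of $y_0$) with values in such a variety and $z\circ T\in H\cdot z$ a.s., then $z=h\cdot z_0$, with $z_0$ constant and $h$ an $H$-valued measurable function of $\om$ (or of $y_0$).
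\item[(T3)] (\cite[Section 9.2]{Zim}.) Every $\SL_m(\R)$-valued cocycle over an invertible ergodic transformation is measurably conjugate into an amenable algebraic subgroup.
\item[(T4)] (Ledrappier~\cite[Theorem 1]{Led}; see also~\cite{AV}.) Let $S$ be an invertible ergodic transformation of a Lebesgue probability space, and $\mathcal B$ a $\sigma$-algebra with $S^{-1}\mathcal B\subset\mathcal B$ whose iterates generate. Let $C$ be a $\mathcal B$-measurable $\GL_r(\R)$-valued cocycle, with $\log\norm{C^{\pm1}}$ integrable and all Lyapunov exponents equal. Then every invariant measurable family of probabilities on projective space is $\mathcal B$-measurable. In particular, so is every invariant line.
\item[(T5)] (Matsumoto; see~\cite[Section 14]{BT}.) The real points of a maximal $\R$-split torus of a Zariski connected real algebraic group meet every component of the group of real points.
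\end{itemize}

We will apply (T4) with $(S,\mathcal B)=(T,\FF_+)$ and $(T^{-1},\FF_-)$.

\medskip

Let $\DD(\om)$ be the traceless matrix that acts on each Oseledets subspace as multiplication by the corresponding exponent. Then $\DD(T\om)=A(\om)\DD(\om)A(\om)^{-1}$.

Let $W$ be a rational representation of $\SL_m(\R)$. The Oseledets subspaces $W_t(\om)$ of the induced cocycle are the eigenspaces of $\DD(\om)$ acting on $W$. Indeed, this is clear for tensor powers of $\R^m$, and it passes to direct sums and subrepresentations. The sum $W_{<t}=\bigoplus_{s<t}W_s$ is determined by forward growth rates, so it is $\FF_+$-measurable. The top subspace is determined by backward growth rates, so it is $\FF_-$-measurable.

An \emph{invariant line} is a measurable line $\ell(\om)\subset W$ with $A(\om)\ell(\om)=\ell(T\om)$ a.s. By Birkhoff's theorem, $\frac1n\log\norm{A^n|_\ell}$ has the same constant limit $t$ as $n\to\pm\infty$. Hence $\ell\subset W_t$.

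\begin{lemma}\label{span}
Let $\eta$ be a stationary probability on $Y\times\Pp(W)$ with marginal $\pi$ and conditional measures $\eta_y$. Let $U_y$ be the linear span of $\supp\,\eta_y$.
\begin{enumerate}
\item There is an $H$-invariant subspace $U\subset W$ with $U_y=M(y)U$ for a.e.\ $y$.
\item Start the chain at $(y_0,\ell)$ with law $\eta$. If $V$ is an $\FF_+$-measurable subspace and $\ell\subset V$ a.s., then $U_{y_0}\subset V$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\FF_+$, the line $\ell$ has law $\eta_{y_0}$. A subspace that contains $\eta_{y_0}$-almost every line contains $U_{y_0}$, which proves (2).

By stationarity, $\ell\subset A^{-1}U_{y_1}$ a.s., so (2) gives $AU_{y_0}\subset U_{y_1}$. The two dimensions have the same law. Hence equality holds, and the dimension is constant by ergodicity. By (T2), $M(y)^{-1}U_y=h(y)U$ for a fixed subspace $U$ and some $h(y)\in H$. Then $Mh$ conjugates the cocycle into the stabilizer of $U$ in $H$, which equals $H$ by minimality.
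\end{proof}

The next lemma refines the monodromy criterion of~\cite{CDK2}. It also shows that~\eqref{hull} is equivalent to the notion of reduction used there.

\begin{lemma}\label{mono}
Let $\nu\in\Prob(\Gscr)$ and suppose that~\eqref{hull} holds for an algebraic group $H$.
\begin{enumerate}
\item For each $(\alpha,A)$ in the closed group generated by $\supp\,\nu$, the relation~\eqref{hull} holds for a.e.\ $\theta$. Consequently $M(\theta)^{-1}G_\theta M(\theta)\subset H$ for a.e.\ $\theta$.
\item If some $G_{\theta_0}$ is Zariski dense in $\SL_m(\R)$, then $H=\SL_m(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(\alpha,A)$ for which~\eqref{hull} holds for a.e.\ $\theta$ form a subgroup of full $\nu$-measure. It is closed, because $M(\cdot+\alpha)$ depends continuously on $\alpha$ for convergence in measure. Since $\Gscr$ is separable, (1) follows.

By Jordan's theorem there is $J\ge1$ such that $g^J$ and $g'^J$ commute whenever $g,g'$ lie in a finite subgroup of $\SL_m(\R)$. A Zariski dense subgroup $\Gamma$ violates this law, and by Burnside's theorem $\Ad\,\Gamma$ spans $\mathrm{End}(\sll_m(\R))$. Conversely, these two properties force the Lie algebra of the Zariski closure of $\Gamma$ to be nonzero and invariant under all endomorphisms, hence equal to $\sll_m(\R)$. Both are open conditions on finitely many elements of $\Gamma$. So $G_\theta$ is Zariski dense for all $\theta$ near $\theta_0$, and (1) applies.
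\end{proof}

\section{The Lyapunov spectrum and the algebraic hull}\label{spectrum}

\subsection*{The centralizer of the Oseledets splitting}
The following result contains Theorem~\ref{thmA}(1). For semisimple groups, the prototype of its last assertion is~\cite[Theorem 3.4]{BF1}.

\begin{theorem}\label{markov}
Consider an ergodic, integrable Markov cocycle with algebraic hull $H$. There are an $H$-regular element $D$ and a measurable $h\colon\Omega\to H$ such that $Q(\om)=M(y_0)h(\om)$ satisfies
$$\DD(\om)=Q(\om)\,D\,Q(\om)^{-1}\quad\text{a.s.}$$
Moreover, $Z_H(D)$ is the algebraic hull of the cocycle $A$ over $T$.
\end{theorem}

\begin{proof}
\emph{Step 1: construction of $D$.} By (T1), $H$ is the stabilizer of a line $\ell_H$. The line $M(y_0)\ell_H$ is invariant, so it is an eigenline of $\DD(\om)$. Hence $\DD'(\om)=M(y_0)^{-1}\DD(\om)M(y_0)$ belongs to $\ha$. Since $\DD'\circ T=B\DD'B^{-1}$, (T2) gives $\DD'=hDh^{-1}$ for a constant split $D\in\ha$. With $Z=Z_H(D)$ we have
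\begin{equation}\label{inZ}
Q(T\om)^{-1}A(\om)Q(\om)=h(T\om)^{-1}B(\om)h(\om)\in Z .
\end{equation}

\smallskip\noindent
\emph{Step 2: for every invariant line $\ell$ in a rational representation $W$, the line $Q(\om)^{-1}\ell(\om)$ is almost surely $Z$-invariant.}

Let $\ell\subset W_t$, and assume first that $t$ is the top exponent of $W$. In an $\FF_-$-measurable orthonormal frame of $W_t$, the inverse cocycle is $\FF_-$-measurable and integrable, with all exponents equal to $-t$. By (T4), $\ell$ is $\FF_-$-measurable.

Similarly, identify $W/W_{<t}$ with $W_{<t}^\perp$ and choose an $\FF_+$-measurable orthonormal frame. The quotient cocycle is $\FF_+$-measurable and integrable, with all exponents equal to $t$. By (T4), the subspace $\ell\oplus W_{<t}$ is $\FF_+$-measurable.

Since $\ell$ is invariant and $\FF_-$-measurable, the law of $(y_0,\ell)$ is stationary, and $\ell$ is independent of $\FF_+$ given $y_0$. Lemma~\ref{span} provides an $H$-invariant subspace $U$ with
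$$\ell(\om)\subset M(y_0)U\subset\ell(\om)\oplus W_{<t}(\om)\quad\text{a.s.}$$
As $M(y_0)U=Q(\om)U$, we obtain $\ell(\om)=Q(\om)U\cap W_t(\om)$, that is,
$$Q(\om)^{-1}\ell(\om)=U\cap\ker(D-t).$$
Both subspaces on the right are $Z$-invariant.

For general $t$, let $W_{>t}=\bigoplus_{s>t}W_s$ have dimension $r$. The invariant line $\wedge^{r+1}(W_{>t}\oplus\ell)$ lies in the top Oseledets subspace of $\wedge^{r+1}W$. By the first case, $Z$ preserves $Q^{-1}(W_{>t}\oplus\ell)$. So it preserves the intersection of this subspace with $\ker(D-t)$, which is $Q^{-1}\ell$.

\smallskip\noindent
\emph{Step 3: $Z$ is the hull over $T$, and it is amenable.} Suppose that a measurable $Q'\colon\Omega\to\SL_m(\R)$ conjugates $A$ into an algebraic group $L$, and let $\ell_L$ be a line with stabilizer $L$. Then $Q'\ell_L$ is an invariant line. By Step 2, $Z\subset gLg^{-1}$ for $g=Q(\om)^{-1}Q'(\om)$ and typical $\om$. Together with~\eqref{inZ}, this shows that $Z$ is the hull over $T$. By (T3) we may take $L$ amenable, so $Z$ is amenable.

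\smallskip\noindent
\emph{Step 4: $Z$ meets every component of $H$.} Let $H_1=ZH^+$. The group $\exp(\R D)$ lies in a maximal split torus, whose real points belong to $Z$. By (T5), $H_1$ contains the Zariski identity component of $H$, so it is algebraic.

By~\eqref{inZ}, the coset $\xi(\om)=h(\om)H_1$ satisfies $\xi\circ T=B\xi$. Let $B$ act by permutation matrices on $\R^{H/H_1}$. All exponents vanish, and $\xi$ defines an invariant line. By (T4), applied in both time directions, $\xi$ is measurable for both $\FF_+$ and $\FF_-$. By conditional independence, $\xi=h'(y_0)H_1$ for a measurable $h'\colon Y\to H$. Then $Mh'$ conjugates the cocycle into $H_1$, and $H_1=H$ by minimality.
\end{proof}

\subsection*{Positivity and simplicity}

\begin{lemma}\label{principal}
Let $H$ be principal and let $D$ be $H$-regular.
\begin{enumerate}
\item The eigenvalues of $D$ are simple.
\item If an $H$-invariant subspace $U\subset\wedge^k\R^m$ contains a nonzero decomposable vector, then it contains the top eigenline of $D$ in $\wedge^k\R^m$.
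\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\ha$ acts irreducibly, so it is reductive. There are $s,u\in\ha$ and a basis $v_1,\dots,v_m$ of $\R^m$ with
$$sv_i=(m+1-2i)v_i,\qquad uv_1=0,\qquad uv_{i+1}=v_i.$$
The centralizer $\af$ of $s$ in $\ha$ consists of diagonal matrices, so it is a maximal abelian subalgebra of split elements, and no root vanishes at $s$. After conjugating $D$ in $H$, we may assume that $D$ lies in the closed Weyl chamber of $\af$ containing $s$. No root vanishes at $D$, for otherwise its centralizer would contain a copy of $\sll_2(\R)$.

Let $\epsilon_i\in\af^*$ be the $i$-th diagonal entry. The components of $u$ under $\ad\,\af$ belong to $\ha$, so each $\epsilon_i-\epsilon_{i+1}$ is a root. It equals $2$ at $s$, hence it is positive at $D$. This proves (1), and shows that the top eigenline in (2) is spanned by $v_1\wedge\dots\wedge v_k$.

Let $V$ be a $k$-plane with $\wedge^kV\subset U$. Since $e^{tu}$ is polynomial in $t$, the planes $e^{tu}V$ converge as $t\to\infty$, and the limit is $u$-invariant. The only $u$-invariant $k$-plane is the span of $v_1,\dots,v_k$. Hence $v_1\wedge\dots\wedge v_k\in U$.
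\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The integral in (1) is the sum of the exponents of the cocycle restricted to $\Lscr$. If $L_1=0$, then all exponents vanish. So do these integrals, and $H=Z_H(0)$ is amenable.

Conversely, assume both conditions, and take a maximal chain $0=U_0\subset\dots\subset U_r=\R^m$ of $H$-invariant subspaces. The integral for the subbundle $M(\theta)U_i=Q(\om)U_i$ is the trace of $D$ on $U_i$. So $D$ has trace zero on each $V_i=U_i/U_{i-1}$.

The group $H$ acts irreducibly on $V_i$. Hence the image of $\ha$ in $\mathrm{End}(V_i)$ is reductive, and its semisimple part is compact by amenability. Since $\ad\,D$ has real eigenvalues and is diagonalizable, the image of $D$ is central. Thus on $V_i$ the matrix $D$ commutes with $H^+Z_H(D)=H$. By irreducibility it is a scalar, which must be $0$. This proves (1).

Item (2) is a special case of (1). Item (3) follows from Lemmas~\ref{principal} and~\ref{mono}.
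\end{proof}

\subsection*{Realization of regular elements}
We write $\Prob_c$ for compactly supported probabilities.

\begin{proposition}\label{realize}
Let $H$ be algebraic, let $D$ be $H$-regular and let $\mu\in\Prob_c(H)$. For every large $t$ there is $\mu'\in\Prob_c(H)$ such that the Lyapunov exponents of i.i.d.\ matrices with law $\mu'\ast\mu$ are the eigenvalues of $tD$.
\end{proposition}

\begin{proof}
By~\cite{Mos2}, $H$ is the semidirect product of its unipotent radical and a reductive group $R\supset\exp(\R D)$. The radical acts trivially on the quotients of a maximal chain of $H$-invariant subspaces, so projecting to $R$ does not change Lyapunov exponents. Also, $D$ is $R$-regular. We may therefore assume that $H$ is reductive.

By~\cite{Mos1} we can choose an inner product for which $H$ is closed under transposition and $D$ is symmetric. Let $K=H\cap\mathrm O(m)$, with Haar probability $m_K$. Since $D$ is regular, the symmetric elements of $\ha$ that commute with $D$ form a Cartan subspace $\af$, and $D$ lies in an open chamber $\af^{++}$. Let $N$ and $N^-$ be the unipotent groups of the positive and negative roots. The Iwasawa decomposition defines $a(g)\in\af$ by $g\in Ke^{a(g)}N$. For $\lambda\in\Prob_c(H)$ put
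$$\chi(\lambda)=\iint a(gk)\,dm_K(k)\,d\lambda(g).$$

The group $K_D=K\cap Z_H(D)$ normalizes $\af$ and $N$. It meets every component of $K$, because $Z_H(D)=K_D\exp\af$. Let $\mathfrak b\subset\af$ be its fixed subspace, which contains $D$. We have
\begin{equation}\label{equiv}
a(gk_1)=\Ad(k_1^{-1})\,a(g)\qquad(k_1\in K_D),
\end{equation}
and therefore $\chi(\lambda)\in\mathfrak b$.

Let $X\in\mathfrak b\cap\af^{++}$. Almost every $k\in K^+$ lies in the open Bruhat cell, so $k=n^-k_0e^{X'}n$ with $n^-\in N^-$, $k_0\in K$ centralizing $\af$, $X'\in\af$ and $n\in N$. Since $e^{tX}n^-e^{-tX}\to I$, we get $a(e^{tX}k)/t\to X$. By~\eqref{equiv}, this holds for almost every $k\in K$. The eigenvalues of $e^{a(g)}$ lie between $\norm{g^{-1}}^{-1}$ and $\norm g$, so bounded convergence gives
$$\chi(\delta_{e^{tX}})/t\to X .$$

Choose a simplex of full dimension in $\mathfrak b$, with vertices $X_i\in\af^{++}$ and barycenter $D$. For large $t$, the convex hull of the points $(\chi(\delta_{e^{tX_i}})+\chi(\mu))/t\in\mathfrak b$ still contains $D$. So some convex combination $\mu_1$ of the measures $\delta_{e^{tX_i}}$ satisfies $\chi(\mu_1)+\chi(\mu)=tD$. Put $\mu'=m_K\ast\mu_1\ast m_K$.

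Up to orthogonal factors on both sides, a product of $n$ independent matrices with law $\mu'\ast\mu$ is $g_{2n}k_{2n}\cdots g_1k_1$. Here all factors are independent, the $k_j$ have law $m_K$, and the $g_j$ have alternately the laws $\mu$ and $\mu_1$. Define $l_0=I$ and
$$g_jk_jl_{j-1}=l_jr_j,\qquad l_j\in K,\quad r_j\in\exp(\af)N.$$
The product equals $l_{2n}r_{2n}\cdots r_1$. Each $k_jl_{j-1}$ has law $m_K$ and is independent of the earlier factors. So the matrices $r_{2j}r_{2j-1}$ are i.i.d., and $\EE\,a(r_2r_1)=tD$. They are triangular in a fixed basis, with diagonal part $e^{a(\cdot)}$. Hence their exponents are the eigenvalues of $tD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Choose $\mu\in\Prob_c(H)$ whose support contains $I$ and generates $H$. Take $t>1$ and $\mu'$ as in Proposition~\ref{realize}, and put
$$\lambda=t^{-1}\mu'\ast\mu+(1-t^{-1})\delta_I.$$
The exponents of $\lambda$ are the eigenvalues of $D$, and $\supp\,\lambda$ contains $I$ and generates $H$.

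Regard matrices as constant functions on $\T^d$, and let $\nu=\delta_\alpha\times\lambda$ for an ergodic translation $\alpha$. Then $\nu$ is ergodic, it has the same exponents, and $G_\theta=H$ for all $\theta$. The cocycle takes values in $H$, and by Lemma~\ref{mono} any algebraic group satisfying~\eqref{hull} contains a conjugate of $H$. So the hull is $H$.
\end{proof}

\section{Uniform convergence results}\label{uniform}

\subsection*{Large deviations from every initial state}
Call a Markov cocycle \emph{compact} if $Y$ and $\Sigma$ are compact metric spaces, $\tau$ and $A$ are continuous, and $y\mapsto P_y$ is weak-$\ast$ continuous. Let $\Pp_y$ be the law of the chain started at $y$. Put $\kappa(g)=(\log s_k(g))_{k=1}^m$, and let $L(\pi)\in\R^m$ be the ordered list of exponents of an ergodic stationary measure $\pi$.

\begin{theorem}\label{ldt}
Consider a compact Markov cocycle whose hull is principal for every ergodic stationary measure. Let $\phi$ be a linear form on $\R^m$. Then $b=\sup_\pi\phi(L(\pi))$ is attained, and for every $\delta>0$ there are $C,c>0$ such that
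$$\Pp_y\big[\phi(\kappa(A^n))>(b+\delta)n\big]\le Ce^{-cn}\qquad\text{for all }y\in Y,\ n\ge1 .$$
\end{theorem}

The new input is Step 1 below. The other two steps are standard, compare~\cite{BQ}.

\begin{proof}
Let $\Fl$ be the manifold of complete flags $F=(F^k)_k$ in $\R^m$, and let $v_k(F)$ be a unit vector in $\wedge^kF^k$. Define the continuous additive cocycle $\varsigma(g,F)\in\R^m$ by
$$(\varsigma_1+\dots+\varsigma_k)(g,F)=\log\norm{(\wedge^kg)\,v_k(F)}.$$
For a stationary probability $\eta$ on $Y\times\Fl$, put
$$\bar\varsigma(\eta)=\iint\varsigma(A(y,e),F)\,dP_y(e)\,d\eta(y,F).$$
This is a continuous affine function on the compact convex set of such measures.

\smallskip\noindent
\emph{Step 1: if $\eta$ is extremal with marginal $\pi$, then $\bar\varsigma(\eta)=L(\pi)$.} The measure $\pi$ is ergodic, being a factor of an ergodic one. Fix $k$, and let $W=\wedge^k\R^m$, whose top exponent is $t=L_1+\dots+L_k$. Start the chain at $(y_0,F)$ with law $\eta$. By Birkhoff's theorem, $v_k(F)$ grows almost surely at the rate $(\bar\varsigma_1+\dots+\bar\varsigma_k)(\eta)\le t$.

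If the inequality were strict, then $v_k(F)\in W_{<t}$ a.s. Apply Lemma~\ref{span} to the image of $\eta$ in $Y\times\Pp(W)$. It gives an $H$-invariant subspace $U$, containing a nonzero decomposable vector, with $Q(\om)U=M(y_0)U\subset W_{<t}(\om)$. But by Lemma~\ref{principal}(2) and Theorem~\ref{markov}, $Q(\om)U$ contains $W_t(\om)$. This contradiction proves the claim.

The stationary lifts of an ergodic $\pi$ form a nonempty closed face of the set of stationary measures, so one of them is extremal. The maximum of $\phi\circ\bar\varsigma$ is attained at an extremal point. Hence $b=\max_\eta\phi(\bar\varsigma(\eta))$, and $b$ is attained by some $\pi$.

\smallskip\noindent
\emph{Step 2: deviations of $\varsigma$.} We have
$$\limsup_{n\to\infty}\ \sup_{y,F}\ \frac1n\,\EE_y\,\phi(\varsigma(A^n,F))\le b .$$
Otherwise, the averages of the laws of the first $n$ positions of the chain on $Y\times\Fl$, for suitable starting points, would accumulate on a stationary $\eta$ with $\phi(\bar\varsigma(\eta))>b$.

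Fix $n_0$ for which the supremum is at most $b+\delta/3$. The increments of $\phi(\varsigma(A^n,F))$ over consecutive blocks of length $n_0$ are bounded, with conditional expectations at most $(b+\delta/3)n_0$. The Azuma--Hoeffding inequality gives, uniformly in $y$ and $F$,
\begin{equation}\label{azuma}
\Pp_y\big[\phi(\varsigma(A^n,F))>(b+2\delta/3)n\big]\le Ce^{-cn}.
\end{equation}

\smallskip\noindent
\emph{Step 3: from $\varsigma$ to $\kappa$.} Given $g$, let $F_g$ be a flag of its most expanded directions. Then
$$|\langle v_k(F),v_k(F_g)\rangle|\,\norm{\wedge^kg}\le\norm{(\wedge^kg)\,v_k(F)}\le\norm{\wedge^kg}.$$
If $F$ is uniformly distributed, the modulus of the inner product is almost surely nonzero and its law does not depend on $g$. So there is $C_0$ such that, for every $g$, we have $|\phi(\kappa(g))-\phi(\varsigma(g,F))|\le C_0$ with probability at least $1/2$ in $F$. Integrating~\eqref{azuma} in $F$ gives the result for $n\ge3C_0/\delta$, and enlarging $C$ covers the other $n$.
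\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
With $\Sigma=\supp\,\nu$, the mixed cocycle is a compact Markov cocycle. By ergodicity, $\int e^{2\pi i\langle k,\alpha\rangle}d\nu\ne1$ for all $k\in\Z^d\setminus\{0\}$. Taking Fourier coefficients, we see that Haar measure is the only stationary measure on $\T^d$. Now apply Theorem~\ref{ldt} to the forms $\phi(x)=\pm x_k$.
\end{proof}

\subsection*{Non-stationary products}

\begin{proof}[Proof of Theorem~\ref{thmD}(1)]
Let $\Sigma\subset\SL_m(\R)$ be a compact set carrying all the measures in $\Cscr$, and let $Y=\Cscr^\N$. For $y=(\mu_1,\mu_2,\dots)$ put
$$P_y=\mu_1,\qquad \tau(y,g)=y':=(\mu_2,\mu_3,\dots),\qquad A(y,g)=g.$$
This is a compact Markov cocycle. Under $\Pp_y$, the matrix $A^n$ is the product $g_n\cdots g_1$ of independent matrices with laws $\mu_j$.

Let $\pi$ be an ergodic stationary measure, with hull $H$ and conjugacy $M$. Since $H$ is closed, for a.e.\ $y$ we have $M(y')^{-1}gM(y)\in H$ for all $g\in\supp\,\mu_1$. Hence $M(y)^{-1}H_{\mu_1}M(y)\subset H$, and $H$ is principal.

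By Theorem~\ref{markov} and Lemma~\ref{principal}, the entries of $L(\pi)$ are distinct. Apply Theorem~\ref{ldt} to $\phi(x)=x_{k+1}-x_k$. Since $b$ is attained, $b<0$. Taking $\delta=|b|/2$ for each $k$ gives~\eqref{gaps}.
\end{proof}

\begin{lemma}\label{notprincipal}
If an algebraic subgroup $G\subset\SL_m(\R)$ is not principal, then there are an algebraic subgroup $H\supset G$ and an $H$-regular element with a repeated eigenvalue.
\end{lemma}

\begin{proof}
Suppose that $G$ preserves a subspace of dimension $0<r<m$, and let $H$ be its stabilizer. In an adapted basis, take a traceless $D=\mathrm{diag}(d_1,\dots,d_m)$ whose only coincidence is $d_r=d_{r+1}$. Then $Z_H(D)$ is solvable and contains the diagonal group, which meets both components of $H$. So $D$ is $H$-regular.

Suppose now that $G$ is irreducible, hence reductive, and take $H=G$. Choose a Cartan subspace $\af$ and a chamber. Let $D\in\af\cap[\ha,\ha]$ be the element at which all simple roots equal $2$. No root vanishes at $D$, so $Z_H(D)$ is amenable. The group $H^+$ acts transitively on the pairs formed by a Cartan subspace and a chamber. So every component of $H$ contains an element that preserves our pair, and therefore fixes $D$. Thus $D$ is $H$-regular.

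Assume that its eigenvalues are simple. Then its centralizer in $\ha$ consists of split elements, so $\af$ is a Cartan subalgebra and $[\ha,\ha]$ is a split real form. Write $D=\sum c_i[u_i,u_i^-]$, where $u_i,u_i^-$ are Chevalley generators. Then $(\sum u_i,\,D,\,\sum c_iu_i^-)$ is an $\sll_2$-triple in $\ha$, and the eigenvalues of $D$ are integers.

The eigenvalues of $\ad\,D$ on $\ha$ are even. Hence the sum of the eigenspaces of $D$ with even eigenvalue is invariant under $H^+Z_H(D)=H$. By irreducibility, all eigenvalues of $D$ have the same parity. Every irreducible $\sll_2$-summand of $\R^m$ has $0$ or $1$ as a weight, so there is only one summand. Thus $G$ is principal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}(2)]
Take $H\supset H_\mu$ and $D$ from Lemma~\ref{notprincipal}, and fix $g_*\in\supp\,\mu$. The law of $g_*^{-1}g_1$ lies in $\Prob_c(H)$. By Proposition~\ref{realize} there are bounded i.i.d.\ matrices $b_n\in H$, independent of $(g_n)$, such that the exponents of $(b_ng_*^{-1}g_n)$ are the eigenvalues of some $tD$. Two of them coincide. By Fubini's theorem, $a_n=b_ng_*^{-1}$ has the required property for almost every realization of $(b_n)$.
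\end{proof}

\section{Applications to Schr\"odinger cocycles}\label{example}

Write $\psi_n=\psi(n,\cdot)\in\R^p$. The equation $\mathbf H\psi=E\psi$ defines the transfer matrices $T_n\colon(\psi_n,\psi_{n-1})\mapsto(\psi_{n+1},\psi_n)$. They preserve the symplectic form given by the Wronskian
$$[\varphi,\psi]=\langle\varphi_{n+1},\psi_n\rangle-\langle\varphi_n,\psi_{n+1}\rangle .$$

\begin{lemma}\label{block}
For all $V$ and $E$, the law $\mu$ of $T_{2p}\cdots T_1$ satisfies $H_\mu=\Sp_{2p}(\R)$.
\end{lemma}

\begin{proof}
Clearly $H_\mu\subset\Sp_{2p}(\R)$. Take distinct points $w$ and $w+s$ in $\supp\,\rho$. Let $g$ be the product when all $w_n$ equal $w$. Through initial data, identify $\R^{2p}$ with the space of solutions for this choice of noise. For $1\le n\le2p$, let $u_n$ be the solution with $u_n(n,\cdot)=0$ and $u_n(n+1,j)=\delta_{j,1}$. Then $[u_n,\psi]=\psi(n,1)$, and in particular $[u_{n+1},u_n]=1$.

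Let $g_n$ be the product obtained by changing only $w_n$ to $w+s$. This change adds $s\,\psi(n,1)$ to $\psi(n+1,1)$, so
$$g^{-1}g_n\,\psi=\psi+s\,[u_n,\psi]\,u_n .$$
Let $\mathcal T$ be the set of $u$ such that all the transvections $\psi\mapsto\psi+t[u,\psi]u$, $t\in\R$, belong to $H_\mu$. It is a closed, $H_\mu$-invariant union of lines. The powers of $g^{-1}g_n$ are Zariski dense in their one-parameter group, so $u_n\in\mathcal T$.

The $u_n$ span $\R^{2p}$. Indeed, if $[u_n,\psi]=0$ for all $n$, then $\psi(n,1)=0$ for $1\le n\le2p$. The equation at $(n,j)$ expresses $\psi(n,j+1)$ in terms of $\psi(n\pm1,j)$, $\psi(n,j)$ and $\psi(n,j-1)$. By induction, $\psi(n,j)=0$ for $j\le n\le2p+1-j$. Hence $\psi_p=\psi_{p+1}=0$, and $\psi=0$.

We conclude by a classical argument on transvections. If $u,v\in\mathcal T$ and $[u,v]\ne0$, then $\mathcal T$ contains $v+\R u$, hence the plane spanned by $u$ and $v$. Suppose that $\mathcal T$ contains the span $S_n$ of $u_1,\dots,u_n$. The vectors $v\in S_n$ with $[u_{n+1},v]\ne0$ are dense in $S_n$, so $\mathcal T\supset S_{n+1}$. Thus $\mathcal T=\R^{2p}$, and the transvections generate $\Sp_{2p}(\R)$.
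\end{proof}

\begin{proof}[Proof of Proposition~\ref{propE}]
Group the transfer matrices into consecutive blocks of length $2p$. The blocks are independent. Their laws belong to a compact set $\Cscr$, parametrized by $E$ and $2p^2$ values of $V$ in $[-\Lambda,\Lambda]$. By Lemma~\ref{block}, $H_\mu$ is principal for every $\mu\in\Cscr$, so Theorem~\ref{thmD}(1) applies. An incomplete last block changes the singular values by bounded factors, which only affects $C$ and $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A. Avila and M. Viana, \emph{Extremal Lyapunov exponents: an invariance principle and applications}, Invent. Math. 181 (2010).

\bibitem{BF1} U. Bader and A. Furman, \emph{Boundaries, rigidity of representations, and Lyapunov exponents}, Proc. ICM 2014, arXiv:1404.5107.

\bibitem{BF2} U. Bader and A. Furman, \emph{Lyapunov spectrum via boundary theory I}, arXiv:2504.09731.

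\bibitem{BDQ} S. Bednarski, J. DeWitt and A. Quas, \emph{Effective gaps between singular values of non-stationary matrix products subject to non-degenerate noise}, arXiv:2507.04058.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{BP} J. Bezerra and M. Poletti, \emph{Random product of quasi-periodic cocycles}, arXiv:1907.00815.

\bibitem{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).

\bibitem{Bou} P. Bougerol, \emph{Comparaison des exposants de Lyapounov des processus markoviens multiplicatifs}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 439--489.

\bibitem{CDK1} A. Cai, P. Duarte and S. Klein, \emph{Mixed random-quasiperiodic cocycles}, Bull. Braz. Math. Soc. 53 (2022), 1469--1497.

\bibitem{CDK2} A. Cai, P. Duarte and S. Klein, \emph{Furstenberg theory of mixed random-quasiperiodic cocycles}, Comm. Math. Phys. 402 (2023), 447--487, arXiv:2201.04745.

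\bibitem{CDK3} A. Cai, P. Duarte and S. Klein, \emph{Random compositions of quasiperiodic cocycles}, arXiv:2611.21556.

\bibitem{Dro} R. Drogin, \emph{Quantitative Furstenberg theory for large random matrices}, arXiv:2608.22543.

\bibitem{EM} A. Eskin and C. Matheus, \emph{Semisimplicity of the Lyapunov spectrum for irreducible cocycles}, arXiv:1309.0160.

\bibitem{Fur} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{G95} I. Goldsheid, \emph{Zariski closure of subgroups of the symplectic group and Lyapunov exponents of the Schr\"odinger operator on the strip}, Comm. Math. Phys. 174 (1995).

\bibitem{G22} I. Goldsheid, \emph{Exponential growth of products of non-stationary Markov-dependent matrices}, Int. Math. Res. Not. (2022).

\bibitem{GM} I. Gol'dsheid and G. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys 44 (1989).

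\bibitem{GK} A. Gorodetski and V. Kleptsyn, \emph{Non-stationary version of Furstenberg's theorem on random matrix products}, J. Assoc. Math. Res. 4 (2026).

\bibitem{Gui} Y. Guivarc'h, \emph{On contraction properties for products of Markov driven random matrices}, Zh. Mat. Fiz. Anal. Geom. 4 (2008), 457--489.

\bibitem{GR} Y. Guivarc'h and A. Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete 69 (1985).

\bibitem{Kif} Y. Kifer, \emph{``Random'' random matrix products}, J. Anal. Math. 83 (2001), 41--88.

\bibitem{Led} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, Lecture Notes in Math. 1186, Springer, 1986.

\bibitem{LCZ1} Z. Liu, D. Chen and Y. Zheng, \emph{Lyapunov positivity and monodromy criteria for moving-law random--quasiperiodic cocycles}, arXiv:2610.06907.

\bibitem{LCZ2} Z. Liu, D. Chen and Y. Zheng, \emph{Exponential deviations and H\"older continuity for moving-law mixed cocycles}, arXiv:2611.06379.

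\bibitem{Mos1} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. 62 (1955).

\bibitem{Mos2} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem{Zim} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
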